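\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\tu[1]{\mathbf{#1}}
\newcommand\sg{\mathsf{sg}}
\newcommand\FP{\mathbf{FPTIME}}
\newcommand\Ptime{\mathbf{PTIME}}
\newcommand\LDL{\mathbb{LDL}}
\newcommand\NF{\mathbb{NF}}
\newcommand\ev{\mathrm{ev}}

\title{Two unknowns and one sign test: an optimal characterization of polynomial time using discrete differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournez and Durand characterized the integer functions computable in polynomial time by linear discrete differential equations derived along the length function. One system per function is enough, but its size grows with the simulated program. This paper determines the least possible size: systems with $d$ unknowns and $s$ sign tests capture polynomial time if and only if $d\ge 2$ and $s\ge 1$. Moreover, one fixed system with two unknowns and one test serves for all functions.

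The lower bounds are unconditional. The delicate case is that of one unknown. We show that scalar equations decide every polynomial time language, and yet that none of them computes a certain function which only moves the bits of its argument.
\end{abstract}

\section{Introduction}

Implicit complexity describes complexity classes without reference to machines. The first such description of the class $\FP$ of polynomial time functions, due to Cobham \cite{Cob}, uses a recursion scheme with an explicit bound. Bournez and Durand \cite{BD} replaced it by two notions taken from Ordinary Differential Equations (ODEs): linearity, and derivation along the length function. They proved that the resulting algebra $\LDL$ equals $\FP$. They also gave a normal form: each function of $\FP$ is read off the solution of a single linear system, with no auxiliary function.

Such a system has two obvious parameters: its number of unknowns, and its number of sign tests, which are its only source of nonlinearity. The construction of \cite{BD} spends one unknown per register and several tests per instruction. Our goal is to find all the values of these parameters for which the characterization holds.

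\paragraph*{From a normal form to a minimal one}
We prove that two unknowns and one sign test are sufficient, and that neither number can be lowered, however large the other one is. The system that achieves this is independent of the function. At each step it applies either a quarter turn of $\Z^2$ or one other affine map, according to the sign of a fixed polynomial. The input enters as an integer parameter, and the output is the exact value of the first unknown.

That some test is needed is easy to see. That a second unknown is needed is harder, because a scalar equation is not computationally weak: we show that it can decide any language of $\Ptime$. What it cannot do is write a long result. Informally, while it appends $m$ bits to the result, it can consult only $(1-\varepsilon)m$ bits of its memory.

\paragraph*{Related works on discrete ODEs}
Blanc and Bournez \cite{BB} remove multiplication and the sign function from the basis of the algebra, by working over the reals with $\tanh$ and rounding the result. Restricted schemes capture small circuit classes \cite{ADK,ADL}. Antonelli and Skapinakis \cite{AS} announce a characterization of $\FP$ by a restricted scheme over a constant depth basis. These works rely on composition and auxiliary functions, so a program may involve any number of equations. Our bounds concern the whole program. We know of no earlier determination of the size of the normal form.

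\paragraph*{Related works on piecewise affine maps}
Planar piecewise affine maps with many pieces simulate Turing machines \cite{Moo,KCG}; see \cite{Ben} for maps over the integers. Two unknowns are therefore to be expected if tests are unlimited. What is new in our upper bound is the use of only two affine maps, with exact input and output. For piecewise linear maps with two pieces, Bell and Potapov \cite{BP} obtained undecidability in dimension $12$. Our coding of stacks by real numbers is the classical one \cite{KCG,SS}.

The lower bound borrows two ideas. One is to follow the images of intervals through their endpoints, as Hofbauer does \cite{Hof}. The other is that a word with few factors has a short Lempel--Ziv parsing \cite{LZ,RRRS}. Lemma~\ref{lem:factors} is akin to the linear bound of \cite{CGM} on the number of factors for injective piecewise contractions, but our maps need not be injective, nor contracting at every step.

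\paragraph{How to read the paper}
Sections~\ref{sec:two}, \ref{sec:dec} and~\ref{sec:lower} are independent, and the notation introduced in each of them is local to it. Section~\ref{sec:dec} is not needed for the main result, Theorem~\ref{th:main}.

\paragraph*{Structure of the paper}
Section~\ref{sec:def} gives the definitions. Section~\ref{sec:two} builds the system with two unknowns and one test. Section~\ref{sec:dec} treats decision problems with one unknown, and Section~\ref{sec:lower} proves that one unknown is not enough for functions. The characterization is assembled in Section~\ref{sec:main}, and Section~\ref{sec:concl} lists some remaining questions.

\section{Linear length-ODEs: a quick introduction}\label{sec:def}

Let $\ell(x)$ be the binary length of $x\in\N$, with $\ell(0)=0$, and let $\ell(\tu y)=\sum_i\ell(y_i)$. Let $\sg(x)$ be $1$ if $x>0$ and $0$ otherwise. An \emph{$\sg$-polynomial expression} is built from variables and integer constants with $+,-,\times,\sg$. In its degree, subterms $\sg(\cdot)$ count as constants. We write $\FP$ for the polynomial time computable functions $\N^k\to\Z$, $k\ge1$.

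\begin{definition}[Normal linear length-ODE \cite{BD}]
A \emph{normal linear length-ODE} with $d$ unknowns $\tu g=(g_1,\dots,g_d)$ is a system
\[
\tu g(0,\tu y)=\tu v(\tu y),\qquad
\frac{\partial \tu g(x,\tu y)}{\partial\ell}=\tu h(\tu g(x,\tu y),x,\tu y),
\]
where each coordinate of $\tu v$ is a constant or a projection, and each coordinate of $\tu h$ is an $\sg$-polynomial expression of degree at most $1$ in $\tu g$. Its \emph{sign tests} are the distinct subterms $\sg(\cdot)$ of $\tu h$.
\end{definition}

The equation means that $\tu g(x+1,\tu y)-\tu g(x,\tu y)$ equals $\ell(x+1)-\ell(x)$ times the right-hand side. Equivalently, $\tu g(x,\tu y)=z_{\ell(x)}$, where
\[
z_0=\tu v(\tu y),\qquad z_{t+1}=z_t+\tu h(z_t,2^t-1,\tu y).
\]
We call $t$ the \emph{time}, and write $X=2^t$, which is the value of $x+1$ at step $t$.

\begin{definition}
The class $\NF(d,s)$ consists of the functions
\[
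f(\tu y)=g_1\big(2^{p(\ell(\tu y))}-1,\tu y\big),
\]
where $p$ is a polynomial over $\N$ and $\tu g$ solves a normal linear length-ODE with at most $d$ unknowns and at most $s$ sign tests.
\end{definition}

The algebra $\LDL$ is generated from $0,1,\ell,+,-,\times,\sg$ and the projections by composition and by linear length-ODEs in which previously defined functions may occur.

\begin{theorem}[Bournez and Durand \cite{BD}]\label{th:BD}
$\LDL=\FP=\bigcup_{d,s}\NF(d,s)$.
\end{theorem}

\begin{remark}
The normal form is printed in the arXiv version of \cite{BD} with first argument $\ell(\tu y)^c$. It is the \emph{length} of this argument that must be polynomial, as in the simulation given there. Otherwise only logarithmically many steps are performed. From Theorem~\ref{th:BD}, the proof of our main theorem uses only the inclusion $\NF(d,s)\subseteq\FP$.
\end{remark}

\section{Programming with two unknowns and one sign test}\label{sec:two}

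\begin{theorem}[A universal system]\label{th:two}
There are an integer $b\ge1$ and a polynomial $P\in\Z[g_1,g_2,x,Y]$ such that the solution of
\begin{equation}\label{eq:univ}
\tu g(0,Y)=\begin{pmatrix}0\\15b\end{pmatrix},\qquad
\frac{\partial\tu g}{\partial\ell}=
\begin{pmatrix}g_2-g_1\\-g_1-g_2\end{pmatrix}
+\sg(P)\begin{pmatrix}g_1-g_2+1\\ g_1+32g_2+32bY(x+1)\end{pmatrix}
\end{equation}
has the following property. For every $f\in\FP$ there are polynomials $Y_f$ and $p$ over $\N$ such that $g_1(x,Y_f(\tu y))=f(\tu y)$ whenever $\ell(x)\ge p(\ell(\tu y))$ and $4$ divides $\ell(x)$.
\end{theorem}

A step of \eqref{eq:univ} applies the map $F(z)=(z_1+1,\,32z_2+32bYX)$ if $P>0$, and the map $R(z)=(z_2,-z_1)$ otherwise. We write the state as $z=bYX\,u+w$, where initially $u=(0,15/Y)$ and $w=0$, and
\begin{align*}
F&:\quad u\mapsto\big(u_1/2,\;16(u_2+1)\big), & w&\mapsto(w_1+1,\;32w_2),\\
R&:\quad u\mapsto(u_2/2,\;-u_1/2), & w&\mapsto(w_2,\;-w_1).
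\end{align*}
The computation will take place in $u$, which stays bounded, and the result will be built in $w$. We first describe the sequence of maps to be applied. Only at the end do we show that a polynomial can select it.

\subsection{Machines with approximate tests}

Let $G=2^{100}$. A \emph{machine} has a finite control and two real registers $r_1,r_2$. An instruction does nothing, or multiplies a register by $G^{\pm1}$, or adds $\pm G^{-2}$ to it, or tests it. The outcome $\sigma$ of a test on $r$ is $1$ if $r\ge G^{-2}$, is $0$ if $r\le-G^{-2}$, and is arbitrary otherwise. Other instructions have outcome $0$. The next state depends on the current state and on the outcome.

\begin{lemma}\label{lem:machine}
There is a machine with the following property. Let $\tu y\mapsto J(\tu y)$ be a polynomial time map whose values are subintervals of $[-\frac1{16},\frac1{16}]$ with distinct rational endpoints. Then there is a polynomial $Y\ge8$ over $\N$ such that every run from $(r_1,r_2)=(0,1/Y(\tu y))$ keeps both registers in $[-\frac18,\frac18]$, and halts in polynomial time with $r_1=0$ and $r_2\in J(\tu y)$.
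\end{lemma}

\begin{proof}
A symbol $d=\pm1$ is pushed on a register by $r\leftarrow(r+d)/G$. If $|r|\le\frac18$ beforehand, a test then reveals $d$ reliably, and the operation can be undone exactly. Each register thus carries a stack above its previous content. Coding symbols and a bottom marker by blocks, the machine can simulate a universal Turing machine with polynomial overhead, and can empty either stack.

When the second stack is empty, a digit of $r_2$ is extracted as follows. Add $G^{-2}$ until a test gives $1$, then subtract $G^{-2}$ until a test gives $0$. This subtracts $dG^{-2}$ for a known bounded integer $d$, and leaves $|r_2|<2G^{-2}$. Multiply $r_2$ by $G$ and record $d$ on the first stack. After $k$ extractions, $1/Y$ is known within $G^{-k}$. The machine continues until only one positive integer $Y$ is compatible with this knowledge, which takes $O(\log Y)$ extractions.

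Let $Y-8$ code $\tu y$ and an index of a program for $J$, by iterating the injective polynomial $(i,j)\mapsto(i+j)^2+i$. The machine decodes $Y$ and computes $J(\tu y)$. It approximates the midpoint by $G^{-2}\sum_{i=0}^kd_iG^{-i}$, with $0\le d_i<G$ for $i\ge1$, where $G^{-k}$ is less than a quarter of the length of $J(\tu y)$. It stores these digits on the first stack and empties the second. It then pops $d_k,\dots,d_0$, performing $r_2\leftarrow r_2/G+d_iG^{-2}$ each time, and empties the first stack.
\end{proof}

We fix this machine once and for all. Inserting empty instructions, we may assume the following. Steps $k\equiv0\pmod4$ act on $r_2$, steps $k\equiv1$ act on $r_1$, and the other steps, as well as step $0$, do nothing. The state determines $k\bmod4$. The halting state is reached at a step $k\equiv3$, from a unique state $q_*$ with outcome $0$.

\subsection{Programming with two affine maps}

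Words over $\{F,R\}$ are applied from left to right. A word is \emph{straight} if its number of letters $R$ is a multiple of $4$, and each $F$ is preceded by an even number of them. A straight word of length $L$ divides $u_1$ by $2^L$, and acts on $u_2$ by an affine map. It multiplies $w_2$ by $32$ for each $F$, and it adds a constant to $w_1$, its \emph{charge}. Direct computation gives:
\begin{center}
\begin{tabular}{l|c|c|c}
word & length & new value of $u_2$ & charge\\\hline
$FR^4$ & $5$ & $u_2+1$ & $1$\\
$R^4F$ & $5$ & $u_2+16$ & $1$\\
$R^2FR^2$ & $5$ & $u_2-4$ & $-1$\\
$A_0=FR^4\cdot R^2FR^2$ & $10$ & $u_2-3$ & $0$\\
$A_1=R^4F\cdot R^2FR^2$ & $10$ & $u_2+12$ & $0$\\\hline
$A_0^5$ & $50$ & $u_2-15$ & $0$\\
$A_\sigma A_0^3A_1$, for $\sigma\in\{0,1\}$ & $50$ & $u_2+15\sigma$ & $0$\\
$(R^2FR^2A_0^3A_1F)^{25}$ & $1150$ & $Gu_2$ & $0$\\
$R^{100}$ & $100$ & $u_2/G$ & $0$
\end{tabular}
\end{center}
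The last four lines perform every arithmetic instruction on $u_2/15$, by words of charge $0$ whose lengths are multiples of $50$. The word $I=A_0^4A_1$ leaves $u_2$ unchanged and serves as padding.

We call $A_\sigma A_0^3A_1$ a \emph{conditional addition} when $\sigma$ is chosen according to the current value of $u_2$. This choice is made at its first letter. Each later letter is determined by its position and by the number of letters $R$ so far, modulo $4$.

\subsection{Simulating a run}

As $2^{60}\equiv1\pmod{225}$, we can choose $\kappa\ge56$, divisible by $4$ and as large as we like, such that $n_*=(2^{\kappa+4}-1)/225$ is an integer. Give the pairs (state, outcome) distinct integer \emph{tags} $n(q,\sigma)\in[n_*,3n_*/2]$, with $n(q,1)=n(q,0)+1$ and $n(q_*,0)=n_*$. The \emph{class} of a tag is the number, modulo $4$, of the step to which it leads. A real number \emph{shows} the tag $n$ if its modulus lies in $15\cdot2^e[n-\frac14,n+\frac14]$ for some $e\in\Z$. These intervals are pairwise disjoint.

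Step $k$ of the machine is simulated by \emph{round} $k$. This is a word of fixed length $\Delta=N+2j+4+W$ made of three parts:
\[
\text{a \emph{work word} of length }N,\qquad\text{the \emph{lift} }F^jR^2F^jR^2,\qquad\text{the \emph{wait} }R^W .
\]
The coordinate of $u$ that comes first at the start of a round is \emph{passive} throughout this round, whatever position it is rotated to. The other one is \emph{active}. Round $k\ge1$ will start from
\begin{equation}\label{eq:start}
u=\big(2^\Delta\cdot15(n+\epsilon),\;15(-n'+\epsilon')\big),\qquad w=0,\qquad|\epsilon|,|\epsilon'|\le\tfrac14 ,
\end{equation}
where $n$ is the tag leading to step $k$, and $n'$ is the previous tag ($n'=0$ if $k=1$). The passive coordinate is halved at each step, so it acts as a clock which also displays the current state $q$.

The work word does three things.
\begin{enumerate}
\item It performs $\lfloor3n_*/2\rfloor$ conditional additions, with $\sigma=1$ if and only if $u_2/15<-\frac12$. This leaves $u_2=15\epsilon'$.
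\item It performs the instruction of $q$ on $u_2/15$. A test is a conditional addition in which $\sigma$ is the outcome.
\item It adds $15\,n(q,0)$.
\end{enumerate}
In round $0$ only the third part is present, so this round is a fixed word. In the last round, where $q$ is the halting state, only the first part is present. All work words are padded with copies of $I$ to a common length $N$.

Let $C\ge5$ bound the modulus of the active coordinate during all work words, and during $I$ started from $u_2=0$. Choose $\mu$ with $16^\mu>\max(C,2^\kappa)$, and put $h=\mu+12$. Then choose $W\equiv1\pmod 4$ and $j$ with
\[
2^W>16^{h+2},\qquad 3j=W+N/2+4 .
\]
The last equation says that $16^{2j-1}=2^{W+\Delta}$.

The lift is straight and has charge $0$. It maps $u_2$ to $16^{2j-1}(u_2+15c)$, where
\[
15c=(1-4\cdot16^{-j})\sum_{i<j}16^{-i},\qquad 0<c<\tfrac18 .
\]
After any of its prefixes, the active coordinate is $\pm2^e(u_2+15c')$ with $e\in\Z$ and $0\le c'<\frac18$. Hence, if the work word takes $v$ to $v'$, the whole round takes
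\[
(2^\Delta a,\;v)\quad\text{to}\quad\big(2^\Delta(v'+15c),\;-a\big).
\]
Suppose that an instruction leaves the value $r$ in its register. In the next four rounds, the term $\epsilon$ or $\epsilon'$ of this coordinate in \eqref{eq:start} is successively $r+c$, $-r-c$, $-r$ and $r$. The register is thus intact when its next instruction comes, and \eqref{eq:start} holds by induction. Except in the last round, the active coordinate shows the new tag throughout the lift.

In the last round $r_1=0$, so the work word leaves $u_2=-15c$ and the lift takes this to $0$. Reading the lift backwards from $0$ shows that the active coordinate has modulus at most $5$ meanwhile. After this round and a further word $R^\kappa$, the time is a multiple of $4$, $w=0$, and
\begin{equation}\label{eq:end}
u=(0,v),\qquad v=v_*+2^{-\kappa}\big(15r_2+\tfrac1{15}\big),\qquad\text{where }v_*=-\tfrac{16}{15}.
\end{equation}

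\subsection{Writing the result}

On the axis $u_1=0$, the map $F$ fixes $v_*$ and multiplies the distance to $v_*$ by $16$. Put $U=[v_*-2^{-\kappa-1},v_*]$. For $k\ge h-4$, consider the word
\[
S_k=F^k\,R^2\,F^h\,R\,I\,R^{4\mu+1}.
\]
Since $I$ has ten letters $F$ and charge $0$, the word $S_k$ takes $w=(a,0)$ to $(2^{50}(a+k-h),0)$.

It also takes $u=(0,v)$ to some $(0,v')$. If $v_1$ is the value of $u_2$ after $F^kR^2$, then
\[
v'=-16^{-h-1}\big(v_*+16^h(v_1-v_*)\big).
\]
Suppose that $v'\in U$. Then $v_1\in[16,16.1]$, so the value after $F^k$ lies in $[-65,-64]$. Hence $0\le v_*-v\le64\cdot16^{-k}$, and $v\in U$. In the same way, $v\in U$ if $F^k$ takes $v$ into $[-49,-48]$.

Write $f(\tu y)-h=\sum_{i=0}^Ld_i2^{50i}$ with $L\ge1$, $d_L\in\{-1,0\}$ and $0\le d_i<2^{50}$ for $i<L$. The word
\begin{equation}\label{eq:out}
S_{h+d_L}\cdots S_{h+d_1}\,F^{h+d_0}
\end{equation}
takes $w=0$ to $(f(\tu y),0)$. Replacing $(d_1,d_0)$ by $(d_1-i,\,d_0+2^{50}i)$ for a suitable $i\in\{0,1,2,3\}$, we make its length a multiple of $4$.

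Let $J(\tu y)$ be the set of values $r_2$ for which \eqref{eq:out} takes the point \eqref{eq:end} into $\{0\}\times[-49,-48]$. It is an interval with rational endpoints, computable in polynomial time. The corresponding values of $v$ lie in $U$, so $J(\tu y)\subseteq[-\frac1{16},\frac1{16}]$. Let $Y_f$ be the polynomial given by Lemma~\ref{lem:machine}. There is no circularity, since the machine was fixed before all our constants.

A \emph{valid trajectory} consists of the rounds of any run of the machine, then $R^\kappa$, then \eqref{eq:out}, then $R$ forever. At the end of \eqref{eq:out} we have $z_1=f(\tu y)$, and the time is a multiple of $4$ which is polynomial in $\ell(\tu y)$. As $R^4$ is the identity, $z_1=f(\tu y)$ at all later multiples of $4$.

Along all valid trajectories, for all $f$ and $\tu y$, both $u$ and $w/X$ are bounded by a constant independent of $b$. For $w$, note that $\|w\|_\infty\le\Delta$ during the rounds, and that $S_k$ multiplies $\|w\|_\infty+1$ by at most $2^{k+h+50}$, where $k+h+50$ is less than its length.

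\subsection{Selecting the maps by one polynomial}

Consider the points $(u,2^{-t})$ of all valid trajectories. Call such a point an \emph{$F$-point} or an \emph{$R$-point} according to the letter required next. Points at which the outcome of a test is arbitrary impose no requirement.

\begin{lemma}\label{lem:sep}
The $F$-points are at positive distance from the $R$-points.
\end{lemma}

\begin{proof}
The coordinate $2^{-t}$ separates each step of round $0$ from all other steps. We may therefore ignore this round and consider $u$ alone. Put $a_-=15(n_*-\frac14)$ and $a_+=15(\frac32n_*+\frac14)$, so that $a_+<2a_-$.

\emph{An $F$-point of round $k$.} Its first coordinate is passive, and $2^{W+1}a_-\le|u_1|\le2^\Delta a_+$. During a wait, and after the last round, we have $|u_1|\le2^Wa_+$ or $|u_1|\ge2^{\Delta+1}a_-$. A nearby $R$-point must therefore belong to the work word or the lift of some round $k'$.

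Suppose that the first coordinate of this $R$-point is passive. This coordinate determines the tag, the position in the round and, by its sign, the number of letters $R$ modulo $4$. The two points then require the same letter, unless both are at the start of a conditional addition. In that case the values of $u_2$ that require $F$ and those that require $R$ are separated by a fixed gap.

Suppose that its first coordinate is active. Its modulus exceeds $C$, so it shows a tag of class $k'+1$, and $k\equiv k'+1\pmod 4$. The second coordinate of the $R$-point then has modulus at least $2^Wa_-$ and shows a tag of class $k-1$. But the second coordinate of the $F$-point has modulus at most $C$ or shows a tag of class $k+1$. The points are again apart.

\emph{An $F$-point of \eqref{eq:out}.} Here $\|u\|_\infty<2^W$, so it can only be near points of the last wait or later ones. Among these, the points off the axes are reached after $i$ letters of a factor $I$ of some $S_k$, with $1\le i\le47$. One of their coordinates has modulus in $2^{4h+3-i}[1,\frac98]$. The other is a nonzero constant of modulus at most $C$, since $I$ takes $0$ through $1,-3,-2,-6,-5,-9,-8,-12,4,0$. So these points stay away from the axes, and they determine $i$, hence the next letter.

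On the axis $u_1=0$, the $F$-points have $u_2$ in
\[
[-6,-\tfrac72]\;\cup\;[-\tfrac32,-1]\;\cup\bigcup_{0\le i<h}16^i[16,18],
\]
while the $R$-points have $u_2$ in
\[
\bigcup_{i\ge1}(-4)^iU\;\cup\;[-65,-64]\;\cup\;16^h[16,18]\;\cup\;\bigcup_{i\ge0}(-\tfrac14)^i[-49,-48].
\]
These two sets are at positive distance. On the axis $u_2=0$, the $F$-points are those at the start of $I$, and have $u_1\in16^h[8,9]$. An $R$-point on this axis either has $|u_1|\le33$, or lies on a run of letters $R$ that ends in $\{0\}\times U$. In the latter case $u_1<0$ or $u_1\in16^i[2,2.2]$ for some $i$. Finally, no $F$-point is near the origin, where the axes meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
By Lemma~\ref{lem:sep} and the Weierstrass approximation theorem, there are $\eta>0$ and a rational polynomial $P_0$ that is positive within distance $\eta$ of the $F$-points and negative within distance $\eta$ of the $R$-points. Choose $b$ so large that $\|w\|/(bX)<\eta$ on all valid trajectories. Let $P$ be obtained from
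\[
P_0\Big(\frac{g_1}{bYX},\frac{g_2}{bYX},\frac1X\Big),\qquad X=x+1,
\]
by clearing denominators with a positive factor. Since $z/(bYX)=u+w/(bYX)$, induction on $t$ shows that \eqref{eq:univ} follows a valid trajectory. Indeed, it applies the required letter when there is one, and otherwise both letters continue a valid trajectory.
\end{proof}

\section{Programming with one unknown: decision problems}\label{sec:dec}

\begin{theorem}\label{th:dec}
Let $f\in\FP$ take its values in $\{0,1\}$. There are a scalar normal linear length-ODE and a polynomial $p$ such that $g(x,\tu y)=f(\tu y)$ whenever $\ell(x)\ge p(\ell(\tu y))$.
\end{theorem}

\begin{proof}
Let $\beta=256$ and $Z=X^8=\beta^t$. We keep $z=qZ^4+r$, where $q$ is the state of a finite control and $0\le r<Z^4$. Sign tests reveal $q$. In one step we can therefore compare $r$ with polynomials in $X$ and $\tu y$, change $q$, and apply to $r$ an affine map with such polynomials as coefficients. Initially $r=0$, so $z_0$ is a constant. At the end we set $q=0$ and $r=f(\tu y)$, and leave $z$ unchanged.

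For a word $U=U_0U_1\cdots$ of digits in base $\beta$, put $[U]=\sum_iU_i\beta^{-i}$, and call $i$ the \emph{depth} of $U_i$. Suppose that $r=Z^2[V]+Zv$ with $0\le v<Z\beta^{1-|V|}$. Then $V_0=\lfloor r/Z^2\rfloor$ can be read by tests. For a bounded integer $D\ge0$, the \emph{reading step}
\[
r\leftarrow\beta^3(r-V_0Z^2+DZ)
\]
gives, in terms of the next value of $Z$, the register $Z^2[V_1V_2\cdots]+Z\beta^2(v+D)$.

\emph{The memory.} It is a word $U$ of nonzero digits with $|U|\le t$, stored as $r=Z[U]$. The operation $r\leftarrow r+D\beta Z$ pushes a digit $D$ in front of $U$. The operation $r\leftarrow\beta(\beta Z+1)r$ gives $Z^2[U]+Z[U]$ at the next time. Reading steps can then scan the upper copy, the condition on $v$ being guaranteed by $|U|\le t$. The step that reads depth $i$ adds $D$ to the lower copy at depth $2i$. After the scan, we leave $r$ unchanged until $r<\beta Z$, which restores the form $r=Z[U]$.

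\emph{Sweeps.} A digit codes one of $127$ symbols, together with a mark in its lowest bit. The memory has the form $U'\#U''\#\cdots\bot$, where $U''$ is the previous row and $U'$ is the row being written. Let $i=|U'|$. The next cell of $U''$ to be processed is at depth $2i+1$. We maintain that, among the cells of $\#U''$, exactly those at depths $i,\dots,2i-1$ are marked. A scan therefore finds the wanted cell just after the first unmarked cell of $\#U''$. When it reads the first $\#$, at depth $i$, the same scan marks depth $2i$. We then push one symbol, and the invariant holds again. If the wanted cell is the second $\#$, we push a blank and a new $\#$ instead.

Each row is thus obtained from the previous one by a finite-state sweep, in alternating directions, and has one more cell. Two sweeps simulate a step of a one-tape Turing machine. Sixteen input symbols, a blank and a head marker fit in our alphabet, and the overhead is polynomial.

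\emph{Loading.} Let $Y\ge1$ be an injective polynomial in $\tu y$, and let $V$ be the expansion of $\beta Y+1$ in base $\beta$. Wait until $Z>(\beta Y+1)^{12}$, so that $t\ge6|V|$. Set $r\leftarrow(\beta Y+1)(\beta Z)^2$, and apply $r\leftarrow\beta r$ until $r<\beta Z^2$. Now $r=Z^2[V]$. Perform reading steps in which $D$ is a two-digit number coding the two hexadecimal halves of the digit read. The last digit of $V$ is $1$, so it is recognized by the test $r-V_0Z^2<Z^{3/2}=X^{12}$. One more step appends $\#\bot$. Wait until $r<\beta Z$ and push $\#$. The first row is now in place.
\end{proof}

\section{The limits of scalar equations}\label{sec:lower}

If $\ell(y)=3n+1$, write $y=2^{3n}+y_22^{2n}+y_12^n+y_0$ with $0\le y_i<2^n$, and put
\[
f_0(y)=2^{n^4}y_1+y_2 .
\]
For other lengths put $f_0(y)=0$. Clearly $f_0\in\FP$.

\begin{theorem}\label{th:lower}
Fix a scalar normal linear length-ODE and a constant $c$. Among the integers $y$ of length $3n+1$, the proportion for which $z_T=f_0(y)$ for some $T\le n^c$ tends to $0$ as $n\to\infty$.
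\end{theorem}

In this section $n$ is large, $y$ has length $3n+1$, and $m=\lceil n^{9/10}\rceil$. Implied constants depend only on the equation and on $c$. We attach to each successful $y$ a \emph{trace}, which records the last steps of the computation. We show that one trace serves a proportion $O(2^{-m})$ of the inputs, and that there are only $2^{(1-\varepsilon)m+o(m)}$ traces.

We use the following standard facts; see \cite{BPR} for the first three and \cite{Wal} for the last.
\begin{itemize}
\item Algebraic functions over a real closed field have Puiseux expansions at infinity, and first-order statements transfer between real closed fields.
\item In a semialgebraic family of functions of one variable, the number of intervals of monotonicity is bounded.
\item A set of $M$ linear forms in a bounded number of variables has $M^{O(1)}$ sign patterns.
\item (Liouville's inequality.) A nonzero algebraic number of degree at most $d$ and absolute logarithmic height at most $h$ has modulus between $\exp(-dh)$ and $\exp(dh)$.
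\end{itemize}

\subsection{Thresholds and traces}

Each step has the form $z_{t+1}=A(X,y)z_t+B(X,y)$. The pair of integer polynomials $(A,B)$ is selected from a finite list by the signs of finitely many nonzero polynomials $P(z_t,X,y)$. This covers nested tests too, by substituting all possible values for the inner ones.

Given integers $q,J\ge1$, put $\lambda=2^{1/q}$. Order $V=\R^J$ lexicographically, the highest index being the most significant. For $v\in V$, let $\ev_t(v)=\sum_{j=1}^Jv_j\lambda^{jt}$.

\begin{lemma}\label{lem:thresholds}
There are $q,J$, pairs $(A_i,B_i)$ for $0\le i\le k$, and \emph{thresholds} $\theta_1<\dots<\theta_k$ in $V$, with the following properties. One threshold is $0$, and the coordinates of all of them are fixed algebraic functions of $y$. For $t\ge n^2$, the numbers $\ev_t(\theta_i)$ increase with $i$. If $z_t$ is at distance more than $2^{n^3}$ from all of them, and exceeds exactly $i$ of them, then step $t$ uses $(A_i,B_i)$.
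\end{lemma}

\begin{proof}
Work over the real closed field of germs of real algebraic functions of $y$ at $+\infty$. Expand the real roots in $z$ of the polynomials $P$ at $X=+\infty$, and keep the terms $X^{j/q}$ with $j>0$. These truncations, together with $0$, are the thresholds. There are $X_0$ and $M$ in the field such that, for $X\ge X_0$, the truncations are ordered lexicographically, every root is within $M$ of one of them, and every $P$ has a fixed sign on each remaining gap. This statement is first-order, so it holds over $\R$ for all large $y$. Finally, $X_0(y)$ and $M(y)$ are $2^{O(n)}$.
\end{proof}

Call step $t$ \emph{tame} if both of the following hold:
\begin{enumerate}
\item[(i)] its multiplier $A(2^t,\cdot)$, as a polynomial in $y$, is a nonzero constant $a_t$;
\item[(ii)] $|z_t-\ev_t(\theta_i)|>2^{n^3}$ for all $i$.
\end{enumerate}
Step $0$ is not tame, because $0$ is a threshold.

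\begin{definition}[Trace]
Suppose that $z_T=f_0(y)$ with $1\le T\le n^c$. Let $t_*$ be the largest $t<T$ such that step $t$ is not tame or $\prod_{s=t}^{T-1}|a_s|>2^m$. The \emph{trace} consists of $t_*$, $T$ and the pairs $(A,B)$ used at steps $t_*,\dots,T-1$.
\end{definition}

The case $T=0$ forces $y_1=0$, and can be neglected.

\begin{lemma}\label{lem:rare}
A given trace occurs for a proportion $O(2^{-m})$ of the inputs $y$.
\end{lemma}

\begin{proof}
Unrolling the steps of the trace gives
\[
f_0(y)=\Lambda(y)\,z_{t_*}+Q(y),\qquad \Lambda(y)=A(2^{t_*},y)\prod_{t_*<s<T}a_s .
\]
The integer polynomials $\Lambda$ and $Q$ depend only on the trace. Their degrees are at most a constant $e\ge1$, and their coefficients have $n^{O(1)}$ bits. Call \emph{row} a set of $2^n$ consecutive inputs with the same $y_2$ and $y_1$. The function $f_0$ is constant on each row, and differs between rows.

\emph{Case 1: $\Lambda$ is a constant with $0<|\Lambda|\le2^m$.} Then (ii) fails at $t_*$. So $|f_0(y)-\psi(y)|\le2^{n^3+m}$, where $\psi=\Lambda\,\ev_{t_*}(\theta_i)+Q$ for some $i$. Hence $y_1$ is the integer nearest to $\psi(y)/2^{n^4}$. Fix $i$, $y_0$ and one of the $O(1)$ intervals on which $\psi$ is monotone. As $y$ increases through the solutions, $y_2+y_1$ increases strictly if $\psi$ is nondecreasing, and $y_2$ does otherwise. At most $2^{n+1}$ of the $2^{2n}$ pairs $(y_2,y_1)$ are therefore solutions.

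\emph{Case 2: $\Lambda$ is a constant with $2^m<|\Lambda|\le2^n$.} Fix $y_1$. The residue of $y$ modulo $\Lambda$ determines that of $y_2$, since $f_0(y)\equiv Q(y)$. Each residue thus accounts for at most $(2^{n+1}/|\Lambda|)^2$ pairs $(y_2,y_0)$. The proportion is at most $4/|\Lambda|$.

\emph{Case 3: $\Lambda$ is a constant, with $\Lambda=0$ or $|\Lambda|>2^n$.} Call a row \emph{rich} if it has $e+1$ solutions among some $2^m$ consecutive integers. In the other rows the proportion is $O(2^{-m})$. In a rich row, the Vandermonde determinant $\delta$ of these solutions satisfies $0<|\delta|\le2^{O(m)}$, and $\Lambda$ divides $\delta\,(Q(0)-f_0)$. If two rich rows had the same $y_1$ and $0<|y_2-y_2'|\le2^m$, then $\Lambda$ would divide the nonzero integer $\delta\delta'(y_2-y'_2)$, whose modulus is $2^{O(m)}<2^n$. This is impossible, so a proportion $O(2^{-m})$ of the rows are rich.

\emph{Case 4: $\Lambda$ has degree $e_0\ge1$.} Replace $\Lambda$ by its primitive part; $\Lambda(y)$ still divides $Q(y)-f_0(y)$. Fix a row, and let $\mathcal R$ be the resultant of $\Lambda$ and $Q-f_0$, the latter with formal degree $e$. It vanishes for at most $e_0$ rows, which we discard. For every solution $\Lambda(y)$ divides $\mathcal R$, and $\mathcal R$ has at most $n^K$ prime factors for some constant $K\ge1$.

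Let $v_p$ be the $p$-adic valuation and let $i\ge1$. The integers $y$ with $v_p(\Lambda(y))>e_0(i-1)$ lie in at most $e_0$ classes modulo $p^i$. Otherwise, Lagrange interpolation at $e_0+1$ incongruent ones would make all coefficients of $\Lambda$ divisible by $p$.

All but $O(2^{n/2})$ points of the row are at distance at least $2^{n/2}$ from the complex roots of $\Lambda$. For these,
\[
d(y)=\prod_pp^{\lceil v_p(\Lambda(y))/e_0\rceil}\ge|\Lambda(y)|^{1/e_0}\ge2^{n/2}.
\]
The solutions for which a prime power in this product exceeds $2^{n/4}$ have proportion $O(n^K2^{-n/4})$. For the others, some subproduct $d$ lies in $(2^{n/4},2^{n/2}]$. A given $d$ with $l$ prime factors occurs for a proportion at most $2e_0^l/d$ of the row. We sum over $d$ by Rankin's trick, with $\nu=1/(2K)$. The total is at most
\[
2\cdot2^{-\nu n/4}\prod_{p\mid\mathcal R}\Big(1+e_0\sum_{i\ge1}p^{-i(1-\nu)}\Big)
\le2^{-\nu n/4}\exp\Big(O\Big(\sum_{l\le n^K}l^{\nu-1}\Big)\Big)=2^{-\nu n/4+O(\sqrt n)},
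\]
which is $O(2^{-m})$.
\end{proof}

\subsection{Removing the dependence on time}

Call a letter $i\in\{0,\dots,k\}$ \emph{regular} if $A_i$ is a nonzero integer. A step $t\ge n^2$ with $t_*<t<T$ uses a regular letter, which we denote by $w_t$. Indeed, a nonconstant polynomial $A$ that satisfies (i) at such a time has $|a_t|>2^m$.

Enlarging $J$, write $B_i(2^t,y)=\ev_t(b_i)+B_i(0,y)$ with $b_i\in V$. Let $D=\mathrm{diag}(\lambda,\dots,\lambda^J)$, so that $\ev_{t+1}=\ev_t\circ D$. For regular $i$ put
\[
\varphi_i(v)=D^{-1}(A_iv+b_i),\qquad I_i=(\theta_i,\theta_{i+1})\subseteq V,
\]
with $\theta_0=-\infty$ and $\theta_{k+1}=+\infty$. For a word $\omega$ of regular letters, let $\varphi_\omega$ be the composition of the maps $\varphi_i$ in the order of reading, and let $\Lambda(\omega)$ be the product of the $|A_i|$. The word $\omega$ is an \emph{itinerary} of $v$ if the orbit of $v$ lies successively in $I_{\omega_0},I_{\omega_1},\dots$. The points with itinerary $\omega$ form an open interval, the \emph{cylinder} of $\omega$.

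Let $\theta,\theta'$ be thresholds and let $|\omega|\le\rho$. A coordinate of $\varphi_\omega^{\pm1}(\theta)-\theta'$ is a linear combination of the boundedly many coordinates of the $\theta_i$ and $b_i$. Its coefficients lie in $\Q(\lambda)$ and have logarithmic height $O(\rho+1)$. It is therefore algebraic, of bounded degree and of logarithmic height $O(\rho+n)$. By Liouville's inequality,
\begin{equation}\label{eq:liou}
\text{each coordinate of }\varphi_\omega^{\pm1}(\theta)-\theta'\text{ is }0\text{ or has modulus }2^{\pm O(\rho+n)}.
\end{equation}

Cut the times $t\ge n^2$ with $t_*<t<T$ into $O(\log n)$ \emph{epochs} $[s_0,s_1)$ with $s_1-s_0\le s_0/K$, where $K$ is a large constant.

\begin{lemma}\label{lem:formal}
The word $(w_t)$ of an epoch is an itinerary of a point of $V$.
\end{lemma}

\begin{proof}
Let $\Pi_t=a_{s_0}\cdots a_{t-1}$, so that $1\le|\Pi_t|\le2^m$. Choose a time $s$ of the epoch and a threshold $\theta$ that minimize $|z_s-\ev_s(\theta)|/|\Pi_s|$. Put $\eta_t=(z_s-\ev_s(\theta))\Pi_t/\Pi_s$. Define $\xi_t\in V$ on the whole epoch by $\xi_s=\theta$ and $\xi_{t+1}=\varphi_{w_t}(\xi_t)$. For every threshold $\theta'$ we then have
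\begin{equation}\label{eq:dec}
z_t-\ev_t(\theta')=\ev_t(\xi_t-\theta')+\eta_t+\mathrm{err}_t,\qquad
|z_t-\ev_t(\theta')|\ge|\eta_t|\ge2^{n^3-m}.
\end{equation}
Here $\mathrm{err}_t$ comes from the terms $B_i(0,y)$, and $|\mathrm{err}_t|\le2^{O(n)}$.

Let $j\le J$ be the largest index with $|\eta_s|\ge\lambda^{(j-1/2)s}$, or $j=1$ if there is none. Let $v_t$ be $\xi_t$ with $\eta_t\lambda^{-jt}$ added to coordinate $j$. Then $v_{t+1}=\varphi_{w_t}(v_t)$. It remains to check that $v_t-\theta'$ has the same strict sign as $z_t-\ev_t(\theta')$.

By \eqref{eq:liou} and the choice of $K$, a nonzero coordinate $i$ of $\xi_t-\theta'$ contributes to \eqref{eq:dec} a term of modulus between $\lambda^{(i-1/10)s}$ and $\lambda^{(i+1/10)s}$. If there is one with $i>j$, the highest of them decides both signs. Otherwise, the coordinates below $j$ and $\mathrm{err}_t$ contribute less than $|\eta_t|/2$. By the inequality in \eqref{eq:dec}, coordinate $j$ of $v_t-\theta'$ is then nonzero and has the right sign.
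\end{proof}

\subsection{Counting the traces}

An epoch may be much longer than $m$. However, its multipliers have product at most $2^m$, so the maps contract in the long run. The next lemma expresses the resulting repetitiveness.

\begin{lemma}\label{lem:factors}
For every $\rho\ge n$, the word of an epoch has $O(\rho)$ distinct factors of length $\rho$.
\end{lemma}

\begin{proof}
Let $(v_t)$ be the orbit given by Lemma~\ref{lem:formal}, with time now counted from the start of the epoch. Call a time \emph{$j$-critical} if $v_t$ agrees with a threshold on all coordinates above $j$. Every time is $J$-critical. The \emph{level} of a position $t$ is the least $j\ge1$ such that $[t,t+\rho)$ contains a $j$-critical time.

We fix $j$ and count the factors at positions of level $j$. Discard all coordinates below $j$. After this projection, the orbit still avoids the thresholds during $[t,t+\rho)$, by minimality of $j$. Write $v_t=(v_t^+,x_t)$, where $x_t$ is coordinate $j$, and say critical for $j$-critical.

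At a noncritical time, $v_t^+$ determines the letter. At a critical time $s$ there are $O(1)$ possibilities for $(v_s^+,w_s)$, and they determine the word up to the next critical time. The \emph{gaps} between consecutive critical times therefore take $O(1)$ values.

We have $|x_t-\lambda^{-jt}\Pi_tx_0|\le2^{O(n)}$, with $1\le|\Pi_t|\le2^m$. Choose $H=2^{O(n)}$ larger than twice this error, and larger than the moduli of the coordinates of all $\theta_i$ and $b_i$. Apart from $O(m)$ times, the epoch consists of an initial phase where $|x_t|>H$ and a final phase where $|x_t|\le H$. We may ignore the $O(\rho)$ positions whose factor is not inside one phase.

\emph{Initial phase.} Here $v_t^+$ and the sign of $x_t$ determine the letter, and hence $v_{t+1}^+$ and the sign of $x_{t+1}$. Apart from at most $\rho$ positions, there is a last critical time $s\le t$. The factor at $t$ is determined by $v_s^+$, the sign of $x_s$, and $t-s$. Since $t-s$ is $0$ or within $\rho$ of a gap, there are $O(\rho)$ possibilities.

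\emph{Final phase.} Let $L=K'\rho$ for a large constant $K'$, and put $\delta=2^{m+1}H\lambda^{-L}$. We first show that the points $v_t$ are close to $O(\rho)$ reference points.

Apart from $O(\rho)$ positions of level $j$, the final phase contains a last critical time $s\le t-L$. Consider the $x\in[-H,H]$ such that the orbit of $(v_s^+,x)$ under $w_s,\dots,w_{t-1}$ lies successively in the closed intervals corresponding to $I_{w_s},\dots,I_{w_{t-1}}$. They form a compact interval containing $x_s$. Follow the orbit of its left endpoint, and let $\xi$ be its value at time $t$. Then $\xi^+=v_t^+$, and coordinate $j$ of $\xi$ is within $\delta$ of $x_t$.

Either this endpoint is $-H$, or its orbit meets a threshold. Let $s'\in[s,t)$ be the last time at which it meets one, and let $s'=s$ if it never does. There are $O(1)$ possibilities for the point and the letter at time $s'$. They determine the later letters before $t$, since no threshold is met again. So $\xi$ is determined by $O(1)$ data and by $t-s'$.

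The time $s'$ is critical. Hence either $t-s'<L$, or $s'=s$. In the second case, the critical time following $s$ lies in $(t-L,t+\rho)$, so $t-s$ is within $L$ of a gap. There are therefore $O(\rho)$ reference points $\xi$.

Finally, one reference point accounts for at most two factors. Otherwise, take points $(\xi^+,x')$, $(\xi^+,x'')$, $(\xi^+,x''')$ within $\delta$ of $\xi$, with $x'<x''<x'''$, that give three distinct factors. By considering the first letter where the first two differ, we find $c_1\in(x',x'')$ such that a prefix of the middle factor sends $(\xi^+,c_1)$ to a threshold. Likewise we find $c_2\in(x'',x''')$. One of the two prefixes extends the other by a word $\omega$. So for some thresholds $\theta,\theta'$, coordinate $j$ of $\varphi_\omega(\theta)-\theta'$ is nonzero and has modulus at most $2^m(c_2-c_1)\le2^{m+1}\delta$. For large $K'$ this contradicts \eqref{eq:liou}.
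\end{proof}

The next lemma is the source of the saving. Fix $\varepsilon\in(0,1)$ such that $|A_i|^\varepsilon\le\lambda$ for all regular $i$. The \emph{weight} of a word $\omega$ is $\Lambda(\omega)^{\varepsilon-1}$. It is multiplicative and at most $1$. Let $N=\lceil n^{1/8}\rceil$, and let $\mathcal D$ be the set of all itineraries of length $N^4$.

\begin{lemma}\label{lem:weight}
The total weight of $\mathcal D$ is $2^{O(N^3)}$. As $y$ varies, there are $2^{O(N^4)}$ possibilities for $\mathcal D$.
\end{lemma}

\begin{proof}
A cylinder is an intersection of intervals with endpoints $\varphi_\omega^{-1}(\theta_i)$. Hence $\mathcal D$ is determined by the signs of $2^{O(N^4)}$ fixed linear forms in the coordinates of the $\theta_i$ and $b_i$. This proves the second claim.

For an open interval $I\subseteq V$, let $I\cdot\omega$ be the image under $\varphi_\omega$ of the points of $I$ with itinerary $\omega$. Call $\omega$ a \emph{loop} at $I$ if $I\cdot\omega=I$. We claim that the loops at $I$ of a given length $l$ have total weight at most $2$. They correspond to disjoint subintervals of $I$. If $I$ is unbounded, so are these, and there are at most two. If $I$ has length $\delta\in V$, they have lengths $D^l\delta/\Lambda(\omega)$. Comparing the highest nonzero coordinates gives $\sum_\omega\lambda^l/\Lambda(\omega)\le1$, and the claim follows since $\Lambda(\omega)^\varepsilon\le\lambda^l$.

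Call an interval \emph{basic} if it is $V\cdot\omega$ with $|\omega|=N$. A finite endpoint of a basic interval is $\varphi_{\omega'}(\theta)$, where $|\omega'|\le N$ and $\omega'$ is the itinerary of all points just on one side of the threshold $\theta$. Such an $\omega'$ is determined by $\theta$, the side and its length. So there are $O(N^2)$ basic intervals.

Cut a word of $\mathcal D$ into $N^3$ blocks of length $N$, and follow the successive images of $V$. From an interval $I$, a block whose cylinder is contained in $I$ leads to a basic interval. At most two other cylinders meet $I$. Whenever a basic interval is reached, jump to its last occurrence; the part skipped is a loop. The word is thus made of $O(N^2)$ arbitrary blocks, each followed by a loop, and of blocks with at most two choices each. The positions of the former and the lengths of their loops can be chosen in $N^{O(N^2)}$ ways. Summing from left to right, the total weight is at most
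\[
N^{O(N^2)}\cdot\big(2(k+1)^N\big)^{O(N^2)}\cdot2^{N^3}=2^{O(N^3)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
The number of traces, over all $y$, is at most $2^{(1-\varepsilon)m+o(m)}$.
\end{lemma}

\begin{proof}
There are $n^{O(1)}$ choices for $t_*$, $T$ and the pair used at $t_*$.

At the times $t_*<t<\min(n^2,T)$ we have $|z_t|>2^{n^3}$, whereas $B(2^t,y)$ and the coefficients of each $P(\cdot,2^t,y)$ are integers of size $2^{O(n^2)}$. So each $P$ has the sign of its leading nonzero term, and $z_{t+1}$ has the sign of $a_tz_t$. The pairs used at these times are then determined by the sign of $z_{t_*+1}$ and by the signs of $O(n^2)$ polynomials in $y$ of bounded degree. This leaves $O(n^2)$ possibilities.

Now parse the word of each epoch into \emph{phrases}. Each phrase is the shortest word, starting at the current position, that has no occurrence starting earlier in the epoch; the last phrase is whatever remains. A phrase is described by its length, an earlier position and its last letter.

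Let $\rho\ge n$. Take a position $t$ in a phrase of length at most $\rho$, other than the last, at distance at least $\rho$ from both ends of the epoch. The factor on $[t-\rho,t+\rho)$ contains the phrase, so it is a first occurrence. Different positions $t$ therefore give different factors. By Lemma~\ref{lem:factors}, the phrases of length at most $\rho$ have total length $O(\rho)$.

Apply this with $\rho=n,2n,4n,\dots$ in each of the $O(\log n)$ epochs. There are $O(\log^2n)$ phrases longer than $n$, and the other phrases have total length $O(n\log n)$. Cut each maximal run of short phrases of an epoch into blocks of length $N^4$ and a shorter remainder. By Lemma~\ref{lem:formal}, these blocks belong to $\mathcal D$.

The words of all the epochs are thus described by:
\begin{itemize}
\item the set $\mathcal D$, the positions and descriptions of the long phrases, and the remainders, which take $O(N^4\log^2n)$ bits in all;
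\item a sequence of $O(n\log n/N^4)$ blocks from $\mathcal D$.
\end{itemize}
The multipliers of the blocks have product at most $2^m$, so the product of their weights is at least $2^{-(1-\varepsilon)m}$. By Lemma~\ref{lem:weight}, the number of such sequences is at most $2^{(1-\varepsilon)m}\,2^{O(n\log n/N)}$. Both $N^4\log^2n$ and $n\log n/N$ are $o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemmas~\ref{lem:rare} and~\ref{lem:count}, the proportion is at most $2^{-\varepsilon m+o(m)}$.
\end{proof}

\section{An optimal characterization of polynomial time}\label{sec:main}

The preceding sections combine into our main result.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $s\ge0$. Then
\[
\NF(d,s)=\FP\quad\Longleftrightarrow\quad d\ge2\ \text{ and }\ s\ge1 .
\]
\end{theorem}

\begin{proof}
The inclusion $\NF(d,s)\subseteq\FP$ is part of Theorem~\ref{th:BD}. Substituting $Y_f(\tu y)$ for $Y$ in \eqref{eq:univ} gives a normal linear length-ODE with two unknowns and one sign test. Theorem~\ref{th:two}, used at time $4p(\ell(\tu y))$, then shows that $\FP\subseteq\NF(2,1)$.

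By Theorem~\ref{th:lower}, the function $f_0$ belongs to no class $\NF(1,s)$.

Without sign tests, each coordinate of $z_t$ is a polynomial in $y$ of degree $O(t+1)$. A function of $\NF(d,0)$ therefore agrees, on the integers of length $n$, with a polynomial of degree $n^{O(1)}$. For large $n$ this fails for $y\bmod2$, which has $2^{n-2}$ zeros there without being identically zero.
\end{proof}

\begin{corollary}
There is a single function $g_1\in\LDL$, defined by a system with two unknowns and one sign test, such that every $f\in\FP$ has the form $g_1(2^{p(\ell(\tu y))}-1,\,Y(\tu y))$ for two polynomials $p$ and $Y$.
\end{corollary}

For decision problems, Theorem~\ref{th:dec} lowers the number of unknowns to its minimum.

\begin{corollary}
A subset of $\N^k$ is in $\Ptime$ if and only if its characteristic function belongs to $\NF(1,s)$ for some $s$.
\end{corollary}

\section{Discussions and further works}\label{sec:concl}

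For functions, Theorem~\ref{th:main} settles every value of the two parameters. Its lower bounds concern the normal form. They do not apply to algebras in which scalar equations may be composed or may call auxiliary functions. Our upper bound makes no attempt to keep the degree of $P$ small, and we do not know whether one test of degree one in the unknowns is enough in dimension two.

For languages, one unknown suffices, but we have not determined how many tests it needs. It would also be interesting to describe the class $\bigcup_s\NF(1,s)$ exactly. It contains all polynomial time predicates and misses $f_0$. Since the proof of Theorem~\ref{th:lower} uses outputs of superlinear length, a first question is whether this class contains all polynomial time functions with outputs of linear length.

\end{document}
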